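# Unconditionally stable, fully decoupled Navier–Stokes schemes of every order on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k$ we construct velocity–pressure splitting schemes of order $k$ for incompressible flow with no-slip walls. A time step requires only scalar elliptic solves with fixed matrices. For the Stokes equations the schemes are stable uniformly in the time step, mesh size, viscosity and final time. For the Navier–Stokes equations in two and three dimensions, velocity and pressure converge at full order with no CFL condition. The results hold on Lipschitz domains, both without spatial discretization and with standard finite elements. Previous results for this class of schemes reached order four, on $C^3$ domains and without spatial discretization. We also prove an order barrier for pressure extrapolation with domain-independent coefficients.

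## 1. Introduction

Consider, in a bounded domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$,
$$\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0.\tag{1}$$
Call a scheme *fully decoupled* if each step uses a fixed number of scalar Helmholtz, Poisson and mass-matrix solves. Constructing such schemes with high order and provable unconditional stability is a long-standing problem [3, 9].

### Best previous results

- The rotational projection method has order 2 for the velocity in $L^2$. Its proved order is $3/2$ for the velocity gradient and the pressure [5].
- Guermond and Shen [4] introduced consistent splitting. Liu, Liu and Pego [6] analysed a first-order version on $C^3$ domains, using a commutator estimate that fails at corners [7].
- **Huang and Shen reached order two [8], and then orders three and four [9].** To my knowledge this is the state of the art. Their analysis uses the commutator estimate, so it requires a $C^3$ boundary. It keeps space continuous and uses Gronwall's lemma on a fixed time interval, even for the Stokes equations. The extension [10] has the same orders and setting.
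- Huang, Shen and Wang [11] obtain long-time bounds by rescaling an arbitrary predictor. They leave the convergence order to a separate analysis.

Higher orders are available without splitting [12], and in channel geometry [14]. The artificial compressibility methods of Guermond and Minev [13] reach any order, but their grad–div systems couple the velocity components.

### What is new

We give two fully decoupled schemes for every order $k$.

- **Scheme E** solves for $k$ right-hand sides with shared matrices. Its coefficients are universal. For $k\le5$ it can use the classical BDF formula.
- **Scheme S** solves for one right-hand side, as in [9]. It has one parameter, chosen from an inf-sup constant.

Theorems 1 and 2 prove stability and optimal convergence for both schemes. They remove the restrictions on the order and the boundary, and they cover finite elements. The Stokes bound is uniform in time and viscosity. Theorem 3 shows that the dependence of Scheme S on the domain is unavoidable in its class.

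### Ideas and credit

Scheme E resembles the ensemble method of Chen, Pi, Xu and Zhang [1], which goes back to Jiang and Layton [2]. Several problems are advanced with one matrix, and the terms that would change the matrix are lagged. Here the ensemble consists of the *time differences of a single flow*. High-order pressure extrapolation needs these differences. Scheme E obtains them by solving the differenced equations, and never differences the computed pressure. The resulting system is triangular, with a stable scheme in each diagonal block. As in [1], we compare the solution with an elliptic projection.

Guermond and Minev [13] used a hierarchy of time derivatives for artificial compressibility. Our pressure update is that of [4], whose symbol is the Cahouet–Chabard preconditioner [15]. Trading the error constant for stability, as in Scheme S, is familiar from [14, 19]. The use of generating functions follows Lubich [18]. The commutator estimate is replaced by identity (8) below, which needs no elliptic regularity.

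## 2. Schemes and results

### Spaces

Let $\Omega$ be bounded, connected and Lipschitz. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. We treat two cases together.

- **(C)** $V=H_0^1(\Omega)^d$ and $Q=L_0^2(\Omega)$.
- **(FE)** $\Omega$ is polyhedral, with a shape-regular simplicial mesh. $V\subset H_0^1(\Omega)^d$ is a product of scalar finite element spaces. $Q$ consists of the mean-zero continuous piecewise polynomials of a fixed degree $\ge1$.

Give $V$ the norm $\|\nabla v\|$, and put $Q^1=Q\cap H^1$. Define $A:V\to V'$, $B:V\to Q$, $G:Q\to V'$ and $K:Q\to Q^1$ by
$$\langle Av,v'\rangle=(\nabla v,\nabla v'),\qquad \langle Gq,v\rangle=(q,Bv)=-(q,\operatorname{div}v),\qquad (\nabla Kg,\nabla r)=(g,r)\quad\forall r\in Q^1.$$
Let $Z=\ker B$. There is a projection $I:L_0^2\to Q$ that is uniformly bounded in $L^2$ and in $H^1$. In case (FE), take the Scott–Zhang operator [20] based on element averages and subtract the mean.

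We assume the uniform inf-sup condition: for some $\kappa\in(0,1]$, all $t>0$ and all $q\in Q$,
$$\sup_{v\in V}\frac{|(q,\operatorname{div}v)|^2}{t\|v\|^2+\|\nabla v\|^2}\ \ge\ \kappa\min_{q_1\in Q^1}\big(t^{-1}\|\nabla q_1\|^2+\|q-q_1\|^2\big).\tag{H}$$
In case (C), Mardal, Schöberl and Winther [16, §3] prove (H) on every bounded Lipschitz domain. They state it for $t\ge1$, and Poincaré's inequality gives $t<1$.

In case (FE), (H) follows with a mesh-independent $\kappa$ whenever there is a Fortin operator bounded in both $L^2$ and $H_0^1$. One applies that operator to $v$ and applies $I$ to $q_1$. Such operators exist for the MINI element [16]. They also exist for the $P_2$–$P_1$ Taylor–Hood element if every simplex has an interior vertex [17].

### The time derivative

Let $t_n=n\tau$, $Dx^n=x^n-x^{n-1}$ and $\mathbb D=\{w\in\mathbb C:|1-w|\le1\}$. Arguments of complex numbers are principal values.

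Let $\rho,\sigma$ be real polynomials of degree at most $k$, with $\sigma\ne0$ on $\mathbb D$. Call $\delta=\rho/\sigma$ *admissible of order $k$* if:

- **(D1)** $\delta(w)=\sum_{i=1}^kw^i/i+O(w^{k+1})$ as $w\to0$;
- **(D2)** $\delta(w)\ne0$ and $|\arg\delta(w)|+|\arg w|<\pi$ on $\mathbb D\setminus\{0\}$;
- **(D3)** $|\arg\delta(w)|\le2\pi/3$ for $w\in\mathbb D$ with $0<|w|\le1/12$.

Lemma 1 gives explicit admissible formulas of every order.

### The schemes

Fix an admissible $\delta$ of order $k$. Put $N(v,v')=(v\cdot\nabla)v'$ and
$$F^n=f^n\ \ \text{(Stokes)},\qquad F^n=f(t_n)-(1-D^k)N(u_0,u_0)^n\ \ \text{(Navier–Stokes)}.$$
The operator $1-D^k$ involves only earlier time levels.

There are $J$ members, indexed by $0\le j<J$. Member $j$ has unknowns $u_j^n,y_j^n\in V$ and $p_j^n,q_j^n\in Q$, which approximate $D^ju$, $D^j\partial_tu$, $D^jp$ and $D^jp$. Starting values are given for $j\le n<n_0:=2k$. For $n\ge n_0$,
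$$\sigma(D)y_j^n=\tau^{-1}\rho(D)u_j^n,\tag{2a}$$
$$y_j^n+\nu Au_j^n+Gq_j^n=D^jF^n\quad\text{in }V',\tag{2b}$$
$$p_j^n=q_j^n+KBy_j^n+\nu Bu_j^n.\tag{2c}$$
The two schemes differ in the pressure predictor $q_j^n$.

**Scheme E.** Take $J=k$ and
$$q_j^n=\sum_{i=j}^{k-1}p_i^{n-1}.\tag{2E}$$

**Scheme S.** Take $J=1$, fix $0<a\le\kappa/12$, and put $\varepsilon=a/(2k)$ and $c_a=(1+\varepsilon)^k/(1+a)$. Set
$$(D+\varepsilon)^k(p_0^n-q_0^n)=c_a(D+a)D^kp_0^n.\tag{2S}$$
The terms in $p_0^n$ cancel, so (2S) determines $q_0^n$ from the past.

In both schemes, (2a)–(2b) is a set of scalar Dirichlet problems for $\delta(1)/\tau-\nu\Delta$, and $\delta(1)>0$ by (D2). Step (2c) is one Neumann solve and one mass solve per member. The members can be computed simultaneously. The output is $(u_0^n,p_0^n)$.

### Results

**Theorem 1 (unconditional stability).** Apply Scheme E or S to the Stokes equations. Take any $u^*\in Z$, and put $u_0^*=u^*$ and $u_j^*=0$ for $j\ge1$. Let
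$$M^2=\|u^*\|^2+\frac\tau\nu\sum_{n\ge0}\|f^n\|_{V'}^2+\frac\tau\nu\max_{j\le n<n_0}\Big(\Big\|\frac{u_j^n-u_j^*}{\tau}\Big\|^2+\|y_j^n\|^2+\|p_j^n\|^2+\|q_j^n\|^2\Big).$$
Then for all $\tau,\nu>0$,
$$\sup_{n\ge n_0}\|u_0^n\|^2+\nu\tau\sum_{n\ge n_0}\|\nabla u_0^n\|^2\le CM^2.\tag{3}$$
The constant depends only on $k,\rho,\sigma,\kappa,\Omega$ and, for Scheme S, on $a$.

Now let $(u,p)$ solve (1), with
$$u\in C^{k+2}([0,T];H_0^1),\qquad p\in C^{k+2}([0,T];L_0^2),\qquad\partial_t^kp(0)\in H^1.\tag{4}$$
These assumptions allow corner singularities for $t>0$. Define the Stokes projection $(U,P)(t)\in Z\times Q$ by
$$\nu(\nabla(U-u),\nabla v)=(P-p,\operatorname{div}v)\qquad\forall v\in V.$$
Letting $t\to0$ in (H) gives the usual inf-sup condition, so this projection is well defined and quasi-optimal. Put
$$E_h=\|U-u\|_{C^{k+2}([0,T];H^1)}+\|P-p\|_{C^{k+2}([0,T];L^2)},\qquad E_h'=\|U-u\|_{C^2([0,T];L^2)}.$$
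Both vanish in case (C). Let $E_0$ be the maximum, over the starting indices, of
$$\tau^{-1}\|u_j^n-D^jU^n\|+\|\nabla(u_j^n-D^jU^n)\|+\|y_j^n-D^j\partial_tU^n\|+\tau^{-1/4}\big(\|p_j^n-D^jP^n\|+\|q_j^n-D^jP^n\|\big).$$

**Theorem 2 (convergence).** Assume (4), and let $n_T=\lfloor T/\tau\rfloor$. For Scheme E or S there are $c_0,C>0$, independent of $\tau$ and the mesh size, with the following property. If $\mathcal E:=\tau^k+E_h+E_0\le c_0$, then
$$\max_{n_0\le n\le n_T}\|\nabla(u_0^n-u(t_n))\|+\Big(\tau\sum_{n=n_0}^{n_T}\|p_0^n-p(t_n)\|^2\Big)^{1/2}\le C\mathcal E.$$
If also $u\in C^1([0,T];W^{1,3}\cap L^\infty)$, then
$$\max_{n_0\le n\le n_T}\|u_0^n-u(t_n)\|\le C\mathcal E',\qquad\mathcal E':=\tau^k+E_h'+E_h^2+E_0.$$

For Taylor–Hood elements, a smooth solution and accurate starting values, the first bound is $O(\tau^k+h^2)$. On convex domains the usual duality argument makes the second $O(\tau^k+h^3)$. No relation between $\tau$ and $h$ is needed, and the mesh need not be quasi-uniform.

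**Theorem 3 (order barrier).** Consider (2a)–(2c) with $J=1$, any real rational $\delta$ analytic at $0$, and a predictor $\chi_2(D)(p_0-q_0)=\chi_1(D)p_0$, where $\chi_1,\chi_2$ are real polynomials. Put $\chi=\chi_1/\chi_2$. Suppose that the predictor is explicit and of order at least three, that is, $\chi(1)=1$ and $\chi(w)=O(w^3)$.

Then there is $\ell_0$ such that the following holds on $(0,\ell)\times(0,1)$ for every $\ell\ge\ell_0$. For every pair (FE) satisfying (H) and all sufficiently large $\tau$, the unforced Stokes scheme has an exponentially growing solution.

**Scope.** As in [9], unconditional stability refers to the Stokes equations. The constants in Theorem 2 depend on $\nu$, $T$ and the solution. That theorem assumes smoothness in time up to $t=0$, and full order requires starting velocities within $O(\tau^{k+1})$ of the projection in $L^2$. The parameters are not optimized, and the error constant of Scheme S grows as $a$ decreases.

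## 3. Admissible formulas of every order

**Lemma 1.** (a) For $k\le5$, the BDF symbol $\delta=\sum_{i=1}^kw^i/i$ is admissible.

(b) For any $k\ge2$, put $\mu=1/(2k)$ and $Y=w/(w+\mu)$. The following symbol is admissible, with $\sigma=(w+\mu)^{k-2}$:
$$\delta(w)=w+\frac{w^2}2+w^2\sum_{i=1}^{k-2}b_iY^i,\qquad b_i=\sum_{l=1}^i\binom{i-1}{l-1}\frac{\mu^l}{l+2}.$$

*Proof.* (a) Condition (D1) is clear. For $|w|\le1/12$ we have $|\delta/w-1|\le1/22$, which gives (D3).

For $w=1-\zeta$ with $\zeta=e^{i\varphi}$ we have $w^2=-|w|^2\zeta$. Hence
$$\operatorname{Im}(w\delta)=|w|^2\,\Gamma_k(\cos\varphi)\operatorname{Im}w,\qquad\Gamma_k(\cos\varphi):=\frac{\operatorname{Im}(\zeta\delta/w)}{\sin\varphi}.$$
Expanding gives $\Gamma_1=1$, $\Gamma_2=\frac32-x$, $6\Gamma_3=9-14x+8x^2$, and
$$6\Gamma_4=12x^2(1-x)+(6-17x+14x^2),$$
$$30\Gamma_5=96x^2(1-x)^2+(1-x)(2-20x+60x^2)+(4-15x+26x^2).$$
The four quadratic trinomials have negative discriminants, so $\Gamma_k>0$ on $[-1,1]$.

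By the maximum principle on the half-disc, $\operatorname{Im}(w\delta)>0$ for $w\in\mathbb D$ with $\operatorname{Im}w>0$. There $\arg\delta=\arg(w\delta)-\arg w$. If $\arg\delta\ge0$, the sum in (D2) equals $\arg(w\delta)<\pi$. Otherwise $|\arg\delta|<\arg w<\pi/2$. Conjugation covers $\operatorname{Im}w<0$, and $\delta>0$ for $w>0$.

(b) Substituting $w=\mu Y/(1-Y)$ gives $\sum_{l\ge1}w^l/(l+2)=\sum_{i\ge1}b_iY^i$. This proves (D1).

On $\mathbb D$ we have $|Y|\le1$, and
$$\sum_{i=1}^{k-2}b_i=\sum_{l=1}^{k-2}\binom{k-2}l\frac{\mu^l}{l+2}\le\frac{e^{1/2}-1}3<\frac14.$$
Since $|1+w/2|\ge1$, we can write $\delta/w=(1+w/2)(1+z)$ with $|z|\le|w|/4\le1/2$. Therefore $\delta/w\ne0$ and
$$|\arg(\delta/w)|\le|w|/2+\arcsin(|w|/4)\le0.9|w|.$$
This gives (D3). Finally, $|w|\le2\cos(\arg w)\le\pi-2|\arg w|$ on $\mathbb D\setminus\{0\}$. So the sum in (D2) is at most $\pi-0.1|w|$. ∎

For any admissible $\delta$, compactness gives, on $\mathbb D\setminus\{0\}$,
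$$|\delta|\asymp|w|,\qquad|\delta-w|\lesssim|w|^2,\qquad\sup|\arg\delta|<\pi,\qquad|\delta+x|\gtrsim|w|+x\quad(x\ge0).\tag{5}$$
In Sections 4 and 5, implied constants depend only on the quantities listed in Theorem 1.

## 4. The resolvent estimate

Complexify all spaces, and interpret $V'$ as the antidual. For $m>0$ define
$$|v|_m^2=m\|v\|^2+\nu\|\nabla v\|^2,\qquad[q]_m^2=((mK+\nu)^{-1}q,q).$$
Denote the dual norms by $|\cdot|_{m,*}$ and $[\cdot]_{m,*}$. Thus $[g]_{m,*}^2=m(Kg,g)+\nu\|g\|^2$. We have
$$[q]_m^2=\min_{q_1\in Q^1}\big(m^{-1}\|\nabla q_1\|^2+\nu^{-1}\|q-q_1\|^2\big).\tag{6}$$
To see this, put $g=(mK+\nu)^{-1}q$. Cauchy–Schwarz in $(q,g)=(\nabla q_1,\nabla Kg)+(q-q_1,g)$ gives "$\le$", and $q_1=mKg$ gives equality.

For $v\in V$ we have $\|\nabla KBv\|^2=(Bv,KBv)=(v,\nabla KBv)$ and $\|\operatorname{div}v\|\le\|\nabla v\|$. Hence
$$0\le(KBv,Bv)\le\|v\|^2,\qquad\|Bv\|\le\|\nabla v\|.\tag{7}$$
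By (6), (7) and (H) with $t=m/\nu$,
$$[Bv]_{m,*}\le|v|_m,\qquad\sqrt\kappa\,[q]_m\le|Gq|_{m,*}\le[q]_m.$$

Let $s\in\mathbb C\setminus(-\infty,0]$. Put $m=|s|$, $\theta=|\arg s|$, $c=\cos(\theta/2)$, and
$$H_s=s+\nu A,\qquad R_s=sK+\nu.$$
For $x,x'\ge0$ we have $|sx+x'|\ge c(mx+x')$. So both operators are invertible, and
$$|\langle H_sv,v\rangle|\ge c|v|_m^2,\quad|H_sv|_{m,*}\le|v|_m,\quad c[g]_{m,*}\le[R_sg]_m\le[g]_{m,*}.$$

**Lemma 2.** Let $\chi\in\mathbb C$ and $\alpha>0$. Assume one of the following:

1. $c\kappa|1-\chi|-|\chi|/c\ge\alpha$;
2. $\chi\ne0$ and $\cos\big(\tfrac12(\theta+|\arg\chi|)\big)\min(|\chi|,|\chi|^{-1})\ge\alpha$.

Then for $f\in V'$ and $r\in Q$ the system
$$H_sv+(1-\chi)Gq=f,\qquad\chi q-R_sBv=r$$
has a unique solution, and $|v|_m+[q]_m\le C(|f|_{m,*}+[r]_m)$. Here $C$ depends only on upper bounds for $\alpha^{-1}$, $c^{-1}$ and $|\chi|$.

*Proof.* *Case 1.* Eliminating $v$ gives
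$$Tq:=\big(\chi R_s^{-1}+(1-\chi)BH_s^{-1}G\big)q=R_s^{-1}r+BH_s^{-1}f.$$
With $z=H_s^{-1}Gq$,
$$|(Bz,q)|=|\langle H_sz,z\rangle|\ge c|z|_m^2\ge c|Gq|_{m,*}^2\ge c\kappa[q]_m^2.$$
Also $|(R_s^{-1}q,q)|\le c^{-1}[q]_m^2$. Thus $|(Tq,q)|\ge\alpha[q]_m^2$. The Lax–Milgram lemma gives $q$ and its bound. The first equation then gives $v$.

*Case 2.* Eliminating $q=\chi^{-1}(R_sBv+r)$ gives
$$Lv:=\big(H_s+(\chi^{-1}-1)GR_sB\big)v=f-(\chi^{-1}-1)Gr.$$
The quadratic form of $L$ is
$$\langle Lv,v\rangle=s\big(\|v\|^2-(KBv,Bv)\big)+\nu\big(\|\nabla v\|^2-\|Bv\|^2\big)+\frac s\chi(KBv,Bv)+\frac\nu\chi\|Bv\|^2.\tag{8}$$
By (7), the coefficients $s,\nu,s/\chi,\nu/\chi$ all multiply nonnegative numbers. These coefficients lie in a sector of opening $\theta+|\arg\chi|<\pi$. Projecting onto its bisector gives $|\langle Lv,v\rangle|\ge\alpha|v|_m^2$. Lax–Milgram applies again, and $|\chi|^{-1}\le\alpha^{-1}$. ∎

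The symbols of our two predictors are
$$\chi(w)=w\quad\text{(E)},\qquad\chi(w)=c_a(w+a)\Big(\frac w{w+\varepsilon}\Big)^k\quad\text{(S)}.$$
Both satisfy $|\chi|\lesssim|w|$ on $\mathbb D$.

**Lemma 3.** Lemma 2 applies to $s=\delta(w)/\tau$ and $\chi=\chi(w)$, with a constant uniform in $w\in\mathbb D\setminus\{0\}$, $\tau$ and $\nu$. The same holds with $\chi=0$.

*Proof.* By (5), $c$ is bounded below. This settles $\chi=0$ by case 1. For Scheme E, put $a=\kappa/12$ in what follows.

Suppose $|w|\le a$. Since $c_a\le e^{a/2}/(1+a)\le1$, both symbols satisfy $|\chi|\le2a\le\kappa/6$. By (D3), $c\ge1/2$. Case 1 holds with $\alpha=5\kappa/12-\kappa/3=\kappa/12$.

Suppose $|w|\ge a$. Then $\chi\ne0$. By (D2) and compactness, case 2 holds uniformly once we show $|\arg\chi|\le|\arg w|$. Only Scheme S needs an argument, and we may assume $\operatorname{Im}w\ge0$. Put
$$\psi(t)=\arg w-\arg(w+t)=\int_0^t\frac{\operatorname{Im}w}{|w+x|^2}\,dx.$$
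Since $|w|\le|w+x|\le|w|+x$,
$$k\psi(\varepsilon)\le\frac{a\operatorname{Im}w}{2|w|^2}\le\frac{a\operatorname{Im}w}{|w|(|w|+a)}\le\psi(a).$$
Therefore $\arg\chi=\arg(w+a)+k\psi(\varepsilon)$ lies in $[0,\arg w]$. ∎

### The scheme with sources

Take finitely supported sequences $f_j^n\in V'$, $g_j^n\in V$ and $r_j^n\in Q$ that vanish for $n<n_0$. Replace the right side of (2b) by $f_j^n$. Add $g_j^n$ to the right side of (2a), and add $r_j^n$ to the right side of the predictor equation. Call the solution that vanishes for $n<n_0$ the *response* to these sources. Nonzero starting values can always be moved into $g_j^n$ and $r_j^n$ for $n_0\le n\le n_0+k$.

Write $\hat x(\zeta)=\sum_nx^n\zeta^n$. From now on, $w=1-\zeta$, $s=\delta(w)/\tau$ and $m=|s|\asymp|w|/\tau$.

**Proposition 4.** The generating functions of the response are analytic for $|\zeta|<1$, and
$$|\hat u_j|_m+[\hat p_j]_m\lesssim\sum_{i\ge j}\Big(|\hat f_i|_{m,*}+(m+\nu)^{-1/2}\|\hat g_i\|+[\hat r_i]_m\Big).$$

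*Proof.* Transforming (2a) and the predictor gives
$$\hat y_j=s\hat u_j+\hat g_j/\sigma,\qquad\hat q_j=(1-\chi)\hat p_j+\beta_j,\qquad\beta_j=\zeta\sum_{i>j}\hat p_i+\omega\hat r_j.$$
Here $\omega=1$ for Scheme E and $\omega=-(w+\varepsilon)^{-k}$ for Scheme S. The other two equations become
$$H_s\hat u_j+(1-\chi)G\hat p_j=\hat f_j-\hat g_j/\sigma-G\beta_j,\qquad\chi\hat p_j-R_sB\hat u_j=\beta_j+KB\hat g_j/\sigma.\tag{9}$$
By (6), (7) and Poincaré's inequality, $|g|_{m,*}+[KBg]_m\lesssim(m+\nu)^{-1/2}\|g\|$. Apply Lemma 3 successively for $j=J-1,\dots,0$. This gives unique solvability and the estimate.

The operators in (9) are analytic and invertible for $|\zeta|<1$, so the solution is analytic there. Its Taylor coefficients satisfy the recursion, whose solution is unique. They therefore form the response. ∎

## 5. Proof of Theorem 1

By causality we may assume that $f$ is finitely supported. We use Cauchy's formula and Parseval's identity on circles $\zeta=\varrho e^{i\varphi}$ with $\frac12\le\varrho<1$, and then let $\varrho\to1$. On these circles $|w|\gtrsim|\varphi|$ for $|\varphi|\le\pi$. Hence, uniformly in $\varrho$,
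$$\int|w|^{-1/2}d\varphi\lesssim1,\qquad\int(|w|+x)^{-2}d\varphi\lesssim x^{-1}\quad(x>0).\tag{10}$$
In particular, a sequence $z$ satisfies the bound (3) whenever
$$|\hat z|_m\lesssim\tau^{-1/2}M.\tag{11}$$
Indeed, (11) says that $\|\hat z\|\lesssim|w|^{-1/2}M$ and $\nu\tau\|\nabla\hat z\|^2\lesssim M^2$.

By linearity, split the data into three parts:

- **(i)** the starting values $u_j^n-u_j^*,y_j^n,p_j^n,q_j^n$, and the forces $f^n$ with $n<n_0$;
- **(ii)** the forces $f^n$ with $n\ge n_0$;
- **(iii)** the starting values $u_0^n=u^*$, with all other data zero.

Part (i) produces at most $k+1$ nonzero terms in each source. Each satisfies $\|f_j^n\|_{V'}+\|g_j^n\|+\|r_j^n\|\lesssim(\nu/\tau)^{1/2}M$. Since $|f|_{m,*}\le\nu^{-1/2}\|f\|_{V'}$ and $[r]_m\le\nu^{-1/2}\|r\|$, Proposition 4 gives (11).

In part (ii) the only sources are $\hat f_j=w^j\hat f$.

In part (iii), $\rho(D)$ annihilates constants, so the only source is $\hat g_0=-\tau^{-1}\rho(w)\zeta^{n_0}u^*/w$. Because $Bu^*=0$, it acts in (9) exactly as the force $\hat f_0=s\zeta^{n_0}u^*/w$.

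So in parts (ii) and (iii) only forces occur, and $|\hat f_j|_{m,*}\lesssim|w||\hat f_0|_{m,*}$ for $j\ge1$. Proposition 4 gives $[\hat p_0]_m\lesssim|\hat f_0|_{m,*}$ and $[\beta_0]_m\lesssim|w||\hat f_0|_{m,*}$. By (9) and $|\chi|\lesssim|w|$,
$$[R_sB\hat u_0]_m\lesssim|w||\hat f_0|_{m,*}.$$

Let $\hat v\in Z$ be the velocity in Lemma 2 for $\chi=0$ and data $(\hat f_0,0)$. This is the solution of the unsplit scheme. The difference $\hat z=\hat u_0-\hat v$ is the velocity for $\chi=0$ and data $(0,-R_sB\hat u_0)$. By Lemma 3,
$$|\hat z|_m\lesssim|w||\hat f_0|_{m,*}.$$
In part (ii) this gives $\|\hat z\|^2+\nu\tau\|\nabla\hat z\|^2\lesssim(\tau/\nu)\|\hat f\|_{V'}^2$, and Parseval proves (3) for $z$. In part (iii) we have $|\hat f_0|_{m,*}\lesssim m^{-1/2}\tau^{-1}\|u^*\|$, which gives (11).

It remains to bound $v$. Expand it in an $L^2$-orthonormal eigenbasis of the Dirichlet form on $Z$, with eigenvalues $\Lambda_l$. Let a subscript $l$ denote the pairing with the $l$-th basis function, and put $x_l=\nu\tau\Lambda_l$.

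In part (ii), $\hat v_l=\tau\hat f_l/(\delta+x_l)$. By (5), (10), Cauchy–Schwarz and Parseval,
$$\sup_n|v_l^n|^2+x_l\sum_n|v_l^n|^2\lesssim\frac\tau{\nu\Lambda_l}\sum_n|f_l^n|^2.$$
Sum over $l$, using $\sum_l|f_l^n|^2/\Lambda_l\le\|f^n\|_{V'}^2$.

In part (iii), $\hat v_l=\zeta^{n_0}(u^*)_l\,\Phi$, where, with $x=x_l$,
$$\Phi=\frac\delta{w(\delta+x)}=\frac1{w+x}+\frac{x(\delta-w)}{w(\delta+x)(w+x)}.$$
The first term on the right has Taylor coefficients $(1+x)^{-n-1}\le1$. The second is uniformly bounded, by (5). So $\sup_n|v_l^n|\lesssim|(u^*)_l|$. Also $|\Phi|\lesssim(|w|+x)^{-1}$, so (10) gives $x_l\sum_n|v_l^n|^2\lesssim|(u^*)_l|^2$. Summing over $l$ completes the proof. ∎

## 6. Proof of Theorem 2

Constants may now also depend on $\nu$, $T$, the solution and the bounds for $I$. Until Step 4 they do not depend on the weight $\lambda$ introduced below. We assume $\mathcal E\le1$.

### Sequence norms

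For a summable sequence $x$ in a Banach space $X$, vanishing for $n<0$, put
$$\mathcal Fx(\xi)=\tau\sum_nx^ne^{it_n\xi},\qquad\langle\xi\rangle=1+\operatorname{dist}(\xi,2\pi\mathbb Z/\tau),$$
$$\|x\|_{\gamma;X}=\sup_\xi\langle\xi\rangle^\gamma\|\mathcal Fx(\xi)\|_X,\qquad\operatorname{var}_X(x)=\sum_n\big(\tau\|x^n\|_X+\|Dx^n\|_X\big).$$

**Lemma 5.** Uniformly in $\tau$,
$$\|x\|_{1;X}\lesssim\operatorname{var}_X(x),\qquad\sup_n\|x^n\|_X\lesssim\|x\|_{9/8;X}.$$
If $b:X_1\times X_2\to X$ is bounded and bilinear, and $\gamma\in\{1,9/8\}$, then the termwise product satisfies
$$\|b(x,x')\|_{\gamma-1/8;X}\lesssim\|x\|_{\gamma;X_1}\|x'\|_{1;X_2}.$$

*Proof.* The first bound follows from $\mathcal F(Dx)=(1-e^{i\tau\xi})\mathcal Fx$. The second follows from Fourier inversion, because $\langle\xi\rangle^{-9/8}$ has integral at most $16$ over a period.

The transform of a product is the periodic convolution of the transforms, divided by $2\pi$. Since $\langle\xi\rangle\le\langle\xi'\rangle+\langle\xi-\xi'\rangle$,
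$$\frac{\langle\xi\rangle^{\gamma-1/8}}{\langle\xi'\rangle^\gamma\langle\xi-\xi'\rangle}\le\langle\xi'\rangle^{-1/8}\langle\xi-\xi'\rangle^{-1}+\langle\xi'\rangle^{-\gamma}\langle\xi-\xi'\rangle^{\gamma-9/8}.$$
In each term the exponents are nonpositive and sum to $-9/8$. By Hölder's inequality, each term has integral at most $16$ over a period. ∎

### Step 1: a weighted linear estimate

Let $1\le\lambda\le1/\tau$ and $\tilde x^n=e^{-\lambda t_n}x^n$. Then $\operatorname{var}(\tilde x)\le2\operatorname{var}(x)$. Also $\mathcal F\tilde x(\xi)=\tau\hat x(\zeta)$ for $\zeta=e^{-\lambda\tau+i\tau\xi}$. On this circle,
$$m\asymp\lambda+\langle\xi\rangle,\qquad1\lesssim m\lesssim1/\tau.$$
The inequality $\|v\|_{L^3}\lesssim\|v\|^{1/2}\|\nabla v\|^{1/2}$ gives $|f|_{m,*}\lesssim m^{-1/4}\|f\|_{L^{3/2}}$.

For a pressure source, take the infimum over finitely supported $Q$-valued splittings:
$$\|r\|_\sharp=\inf_{r=r'+r''+r'''}\Big(\operatorname{var}_{H^1}(r')+\tau^{-1/4}\operatorname{var}_{L^2}(r'')+\tau^{-1}\operatorname{var}_{L^2}(Dr''')\Big).$$
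Then $[\mathcal F\tilde r]_m\lesssim m^{-1/4}\langle\xi\rangle^{-1}\|r\|_\sharp$. This follows from Lemma 5 and (6), as follows:

- for $r'$, use $[q]_m\le m^{-1/2}\|\nabla q\|$;
- for $r''$, use $[q]_m\lesssim\|q\|\lesssim(m\tau)^{-1/4}\|q\|$;
- for $r'''$, use $[q]_m\lesssim\|q\|$ and the fact that $D$ multiplies the transform by $w$, with $|w|\asymp m\tau$.

Put $S=\sum_j\big(\operatorname{var}_{L^{3/2}}(f_j)+\operatorname{var}_{L^2}(g_j)+\|r_j\|_\sharp\big)$. Let $(e,\pi)$ be the velocity and pressure of member $0$ in the response to the sources $(f_j-D^j(1-D^k)W,\ g_j,\ r_j)$. Proposition 4 gives
$$|\mathcal F\tilde e|_m+[\mathcal F\tilde\pi]_m\lesssim m^{-1/4}\big(\langle\xi\rangle^{-1}S+\|\mathcal F\tilde W\|_{L^{3/2}}\big).\tag{12}$$

### Step 2: consistency

Put $\eta=U-u$. The Stokes projection satisfies
$$\partial_tU+\nu AU+GP=f-N(u,u)+\partial_t\eta\quad\text{in }V',\qquad BU=0.$$
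Subtract $(D^jU,D^j\partial_tU,D^jP,D^jP)$ from $(u_j,y_j,p_j,q_j)$, and move the starting errors into the sources. Equation (2c) holds exactly for the errors.

Let $\mathbf 1$ be the indicator of $n_0\le n\le n_T$. On this range, the errors $e=u_0-U$ and $\pi=p_0-P$ agree with a response of the form in Step 1, with
$$W=W(e):=\mathbf 1\big(N(e,U)+N(U,e)+N(e,e)\big).$$
We use that response to define $e$ and $\pi$ for all other $n$. Sources at $n>n_T$ may be chosen freely. We now bound the three kinds of source.

*Momentum.* Let $\Theta=N(U,U)-N(u,u)$. Let $\Theta_0^n=N(u_0^n,u_0^n)-N(U^n,U^n)$ for $0\le n<n_0$, and $\Theta_0^n=0$ otherwise. Then
$$f_j=\mathbf 1\,D^j\big(-\partial_t\eta+D^kN(u,u)-(1-D^k)(\Theta+\Theta_0)\big).$$
The map $N:H_0^1\times H_0^1\to L^{3/2}$ is bounded. So $\partial_t\eta$, $D^kN(u,u)$ and $\Theta$ are $O(\tau^k+E_h)$ in $L^{3/2}$, and their differences obey the same bound times $\tau$. The term $\Theta_0$ is $O(E_0)$ and has at most $n_0$ nonzero entries. Thus $\operatorname{var}_{L^{3/2}}(f_j)\lesssim\mathcal E$.

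*Time derivative.* Apart from starting errors, $g_j=\mathbf 1\,D^j(\tau^{-1}\rho(D)U-\sigma(D)\partial_tU)$. By (D1), the operator $\tau^{-1}\rho(D)-\sigma(D)\partial_t$ annihilates polynomials of degree at most $k$. By Taylor's theorem the residual is $O(\tau^k)$, and its differences are $O(\tau^{k+1})$. Hence $\operatorname{var}_{L^2}(g_j)\lesssim\tau^k+E_0$.

*Predictor.* Apart from starting errors, $r_j=\vartheta(D)D^kP$ for $n_0\le n\le n_T$. For Scheme S, $\vartheta(w)=c_a(w+a)$. For Scheme E, $\vartheta=-1$, because
$$w^j-(1-w)\sum_{i=j}^{k-1}w^i=w^k.$$
Write $P=t^kP_*/k!+P^\circ$, where $P_*=\partial_t^kP(0)$, and put $p_*=\partial_t^kp(0)$. Since $IP_*=P_*$,
$$\vartheta(D)D^kP=\vartheta(0)\tau^kIp_*+\vartheta(0)\tau^kI(P_*-p_*)+\vartheta(D)D^kP^\circ.$$
Multiply the first two terms by $\mathbf 1$ and take them as $r'$ and $r''$. They contribute $O(\tau^k)$ and $O(\tau^{k-1/4}E_h)$ to $\|r_j\|_\sharp$.

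The third term is $O(\tau^k)$ in $L^2$. It is $O(\tau^{k+1})$ at $n=n_0$, because $\partial_t^kP^\circ(0)=0$. Its first and second differences are $O(\tau^{k+1})$ and $O(\tau^{k+2})$. Extend it by zero for $n<n_0$, and linearly to zero over $\lceil1/\tau\rceil$ steps after $n_T$. This extension $r'''$ satisfies $\operatorname{var}_{L^2}(Dr''')\lesssim\tau^{k+1}$.

Adding the starting errors to $r''$, we obtain
$$\|r_j\|_\sharp\lesssim\tau^k+\tau^{k-1/4}E_h+E_0.\tag{13}$$
Altogether, $S\lesssim\mathcal E$.

### Step 3: the nonlinear term

For any sequence $z$ we have $\mathbf 1z=(\mathbf 1e^{\lambda t_n})\,\tilde z$, and the scalar factor has $\operatorname{var}\lesssim e^{\lambda T}$. Lemma 5 gives $\|\mathbf 1z\|_{1;V}\lesssim e^{\lambda T}\|\tilde z\|_{9/8;V}$ and $\|\mathbf 1U\|_{1;V}\lesssim1$. Applying it again gives
$$\|\widetilde{W(z)}\|_{\gamma-1/8;L^{3/2}}\lesssim\|\tilde z\|_{\gamma;V}\big(1+e^{\lambda T}\|\tilde z\|_{9/8;V}\big),\qquad\gamma\in\{1,9/8\}.\tag{14}$$

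Let $z^{[0]}=0$, and let $z^{[i+1]}$ be the velocity in Step 1 with $W=W(z^{[i]})$. The operator $1-D^k$ uses only earlier levels, and $W$ vanishes after $n_T$. Therefore $z^{[i]}=e$ for all large $i$.

Put $X_i=\|\tilde z^{[i]}\|_{9/8;V}$. Since $\langle\xi\rangle^{1/8}m^{-1/4}\lesssim\lambda^{-1/8}$, (12) and (14) give
$$X_{i+1}\le C_1\lambda^{-1/8}\big(\mathcal E+X_i+e^{\lambda T}X_i^2\big).$$
Fix $\lambda\ge1$ with $\max(C_1,C_2)\lambda^{-1/8}\le1/3$, where $C_2$ is the $\lambda$-independent constant of Step 5. Choose $c_0=\min(e^{-\lambda T},\lambda^{-k})$. Then $\mathcal E\le c_0$ implies $\lambda\le1/\tau$, and induction gives $X_i\le\mathcal E$ for all $i$. Thus
$$\|\tilde e\|_{9/8;V}\le\mathcal E.\tag{15}$$

### Step 4: velocity gradient and pressure

Lemma 5 and (15) give $\max_{n\le n_T}\|\nabla e^n\|\lesssim e^{\lambda T}\mathcal E$.

Since $K$ is bounded, $\|q\|\lesssim m^{1/2}[q]_m$. With $\lambda$ now fixed, (12), (14) and (15) give
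$$\|\mathcal F\tilde\pi(\xi)\|\lesssim m^{1/4}\langle\xi\rangle^{-1}\mathcal E\lesssim\langle\xi\rangle^{-3/4}\mathcal E.$$
The function $\langle\xi\rangle^{-3/4}$ is square integrable over a period, uniformly in $\tau$. Parseval gives $\tau\sum_{n\le n_T}\|\pi^n\|^2\lesssim\mathcal E^2$. Adding the projection errors proves the first estimate.

### Step 5: velocity in $L^2$

Write $\Theta=N(\eta,u)+N(u,\eta)+N(\eta,\eta)$. Since $(N(u,\eta),v)=-(\eta,N(u,v))$,
$$\|\Theta\|_{V'}\lesssim\big(\|\nabla u\|_{L^3}+\|u\|_{L^\infty}\big)\|\eta\|+\|\nabla\eta\|^2\lesssim\mathcal E'.$$
Differentiating in time gives $\|\partial_t\Theta\|_{V'}\lesssim\mathcal E'$ in the same way. Estimate this part of $f_j$ in Proposition 4 using $|f|_{m,*}\lesssim\|f\|_{V'}$.

All other sources contribute $O(\mathcal E')$ to $S$. For (13), note that $\tau^{k-1/4}E_h\le\tau^k+E_h^2$.

Let $X'=\sup_\xi\langle\xi\rangle|\mathcal F\tilde e|_m$, which is finite. Using (12), (15), and (14) with $\gamma=1$, we find
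$$X'\le C\mathcal E'+C_2\lambda^{-1/8}X',$$
with $C_2$ independent of $\lambda$. Hence $X'\lesssim\mathcal E'$, and $\|\mathcal F\tilde e\|\lesssim\langle\xi\rangle^{-3/2}\mathcal E'$. Fourier inversion and $\|\eta\|\le E_h'$ complete the proof. ∎

## 7. Proof of Theorem 3

The operator $S_0=BA^{-1}G$ is symmetric and positive definite on the finite-dimensional space $Q$. Let $\kappa_0>0$ be its smallest eigenvalue. The function $q=x_1-\ell/2$ belongs to $Q$ and has $\|q\|^2=\ell^3/12$. Poincaré's inequality in $x_2$ gives
$$|(q,\operatorname{div}v)|=\Big|\int_\Omega v_1\Big|\le\sqrt\ell\,\|\nabla v\|\qquad(v\in V).$$
Hence $\kappa_0\le12/\ell^2$, for every finite element pair.

Near $0$ we can write $\chi/(1-\chi)=\Psi(w)^l$, where $l\ge3$, $\Psi$ is conformal and $\Psi(0)=0$. As $\kappa_0\to0$, the equation
$$\chi(w)+(1-\chi(w))\kappa_0=0$$
therefore has $l$ roots tending to $0$ along equally spaced directions. One of them has $|\arg w|\le\pi/3+o(1)$. For $\ell\ge\ell_0$ this root lies in the interior of $\mathbb D$, in a neighbourhood of $0$ where $\delta$ and $\chi$ are analytic and $\chi\ne1$.

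Fix $\ell\ge\ell_0$ and the finite element pair. As $\tau\to\infty$, $s=\delta(w)/\tau$ tends to $0$ uniformly near this root. The operator $T$ from Lemma 2 then converges uniformly to $\nu^{-1}(\chi+(1-\chi)S_0)$. The determinant of the limit vanishes at the root. It is not identically zero, since it is nonzero at $w=0$.

By Hurwitz's theorem, for all large $\tau$ there is a nearby $w_*$ at which $T$ has a null vector $p_*\ne0$. Put $\zeta_*=1-w_*$, so that $0<|\zeta_*|<1$. Put $v_*=-(1-\chi)H_s^{-1}Gp_*$, which is nonzero because $G$ is injective. Since $D\zeta_*^{-n}=w_*\zeta_*^{-n}$, the sequence
$$(u_0^n,y_0^n,p_0^n,q_0^n)=\zeta_*^{-n}\big(v_*,\ sv_*,\ p_*,\ (1-\chi)p_*\big)$$
solves the unforced scheme. Its real or imaginary part is an exponentially growing real solution. ∎
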